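\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\labelenumi}{(\alph{enumi})}

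\begin{document}

\title{On the classification of constant term sequences\\ modulo integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bostan, Straub and Yurkevich determined which sequences satisfying a linear
recurrence with constant coefficients are sums of $r$ constant term sequences
$\ct[P(\bx)^nQ(\bx)]$. We solve the same problem for arbitrary sequences
modulo an arbitrary positive integer. Modulo a power of $p$, the constant
terms are exactly the $p$-automatic sequences that factor across long runs of
zero digits. Sums of $r$ constant terms are recognized by a finite ring which
takes the place of the characteristic roots. Five variables always suffice.
We also settle the modular problem for $Q=1$, derive the conclusion of the
theorem of Bostan, Straub and Yurkevich from a weaker hypothesis, and show
that every balanced integral factorial ratio is a constant term modulo every
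positive integer.
\end{abstract}

\section{Introduction}

Many congruences for combinatorial sequences are proved by writing the terms
as coefficients of powers of a Laurent polynomial. The Motzkin numbers, for
instance, are given by
\[
  \ct\left[(x^{-1}+1+x)^n(1-x^2)\right],
\]
where $\ct$ extracts the constant term. From such a formula, an algorithm of
Rowland and Zeilberger \cite{RZ} produces a finite automaton that computes the
sequence modulo a given prime power. One would therefore like to know which
sequences admit a formula of this kind.

\begin{definition}
Let $R$ be a commutative ring. A sequence $(A(n))_{n\ge0}$ in $R$ is a
\emph{constant term over $R$} if $A(n)=\ct[P(\bx)^nQ(\bx)]$ for some
$P,Q\in R[\bx^{\pm1}]$ in finitely many variables $\bx$. For $R=\ZZ/m\ZZ$ we
also speak of a \emph{constant term modulo $m$}.
\end{definition}

Scalars can be absorbed into $Q$, so an $r$-term linear combination of constant
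terms is the same thing as a sum of $r$ constant terms. Over $\QQ$, and with
$Q=1$, the problem of recognizing constant terms goes back to Zagier
\cite[p.~769]{Zagier}. Bostan, Straub and Yurkevich solved it, for general $Q$,
for \emph{C-finite} sequences. These are the sequences annihilated by a nonzero
polynomial in the shift operator. The roots of the minimal such polynomial,
possibly including $0$, are the \emph{characteristic roots}.

\begin{theorem}[\cite{BSY}]\label{thm:BSY}
A C-finite sequence of rational numbers is a sum of $r$ constant terms over
$\QQ$ exactly when its characteristic roots are rational and at most $r$ of
them are distinct.
\end{theorem}

The ``if'' part follows from explicit formulas. The ``only if'' part is proved
by reducing modulo primes, and so are the results of \cite{BSY} which exclude
certain hypergeometric sequences. To find out how far such arguments can go,
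one has to answer the following question, in which no recurrence is assumed.

\begin{question}\label{Q}
Given $m\ge2$ and $r\ge1$, which sequences are sums of $r$ constant terms
modulo $m$?
\end{question}

By the Chinese remainder theorem, applied to the coefficients of the Laurent
polynomials, it suffices to treat prime powers $m=p^a$.

For diagonals of rational power series, the corresponding answer is classical:
their reductions modulo $p^a$ are exactly the $p$-automatic sequences, by work
of Furstenberg \cite{Furstenberg}, Christol \cite{Christol}, and Denef and
Lipshitz \cite{DL}. For constant terms, we are aware of no such
characterization, but necessary conditions are known. Constant terms are
$p$-automatic \cite{RZ,Straub}, and they satisfy Lucas-type congruences
\cite[Section~3]{BSY}. In the same vein, Kohen \cite{Kohen} observed that a
long run of zero digits acts on their linear representation as a projection of
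rank one. We prove that these conditions are sufficient.

\begin{proposition}\label{prop:one}
A sequence $A(n)$ in $\ZZ/p^a\ZZ$ is a constant term if and only if it is
$p$-automatic and there is a sequence $B(n)$ such that, for all $n,k\ge0$,
\[
  A(p^sn+k)=A(k)B(n)\qquad\text{for all sufficiently large $s$.}
\]
\end{proposition}

To deal with sums, we need a replacement for the characteristic roots. Call a
sequence $A$ in $\ZZ/p^a\ZZ$ \emph{stable} if it is $p$-automatic and, for all
$n,k\ge0$, the value $A(p^sn+k)$ is eventually constant in $s$. In that case
put
\[
  (\Phi_nA)(k)=\lim_{s\to\infty}A(p^sn+k).
\]
We will see that the sequences $\Phi_nA$ span a finite module $V_A$ of stable
sequences which is preserved by all $\Phi_n$. The \emph{characteristic ring}
$\cH_A$ is the subring of $\operatorname{End}(V_A)$ generated by the $\Phi_n$.
(Subrings always contain $1$.) Our main result answers Question~\ref{Q}.

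\begin{theorem}\label{thm:main}
A sequence $A(n)$ in $R=\ZZ/p^a\ZZ$ is a sum of $r$ constant terms over $R$ if
and only if it is stable and $\cH_A$ is a quotient of a subring of $R^r$. In
that case, each of the $r$ terms can be written using five variables.
\end{theorem}

For $a=1$ the condition on $\cH_A$ says that $\cH_A\cong\FF_p^{\,d}$ with
$d\le r$. In other words, the $\Phi_n$ are simultaneously diagonalizable over
$\FF_p$, with at most $r$ distinct sequences of eigenvalues. For a C-finite
sequence these are the sequences $\lambda^n$, where $\lambda$ is a
characteristic root. This gives the following strengthening of the ``only if''
part of Theorem~\ref{thm:BSY}. The Laurent polynomials, and the number of their
variables, may now depend on the prime in any way.

\begin{corollary}\label{cor:density}
Let $A(n)$ be a C-finite sequence of rational numbers. Suppose that $A(n)$ is a
sum of $r$ constant terms modulo $p$ for a set of primes $p$ of upper density
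greater than $1/2$. Then $A(n)$ has at most $r$ distinct characteristic roots,
and they are rational. For $r=1$, infinitely many primes suffice. For $r\ge2$,
the bound $1/2$ is optimal.
\end{corollary}

The criterion in Theorem~\ref{thm:main} can be decided from an automaton for
$A$ (Remark~\ref{rem:decide}). We also answer Zagier's question in its original
form $Q=1$ modulo every $m$ (Theorem~\ref{thm:Q1}), and we apply the results to
hypergeometric sequences (Theorem~\ref{thm:hyp}).

There are two things we do not achieve. First, we do not classify general
constant terms over $\QQ$. Our Laurent polynomials depend on the modulus, and
this cannot always be avoided: the sequence $n!$ is a constant term modulo
every $m$, but grows too fast to be one over $\QQ$. Second, we do not claim
that five is the least possible number of variables.

\medskip

The paper is arranged as follows. In Section~\ref{sec:stable} we study stable
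sequences and split them into summands with a simple product structure.
Section~\ref{sec:nec} contains the necessity part of Theorem~\ref{thm:main}.
The key construction is in Section~\ref{sec:sparse}: a Laurent polynomial
whose $k$-th power has no constant term unless $k$ is a sum of widely spaced
powers of $p$. In Section~\ref{sec:main} we use it to cut the digits of $n$
into segments and to feed these to an automaton, which proves
Theorem~\ref{thm:main}. Section~\ref{sec:Q1} treats the case $Q=1$, and
Sections~\ref{sec:C} and~\ref{sec:hyp} are devoted to C-finite and
hypergeometric sequences.

\medskip

From now on, unless stated otherwise, $p$ is a prime, $a\ge1$, and
\[
  m=p^a,\qquad q=p^{a-1},\qquad R=\ZZ/m\ZZ .
\]
We write $|k|$ for the number of base-$p$ digits of $k$, with $|0|=0$, and
$\ZZ_{(p)}$ for the ring of $p$-integral rational numbers. The degree of a
Laurent polynomial is the largest absolute value of an exponent of a variable
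occurring in it.

\section{Stable sequences}\label{sec:stable}

The \emph{kernel} of a sequence $A$ is the set of all sequences
$n\mapsto A(p^sn+k)$ with $s\ge|k|$. The sequence is \emph{$p$-automatic}, or
simply \emph{automatic}, if its kernel is finite. Equivalently, $A(n)$ is
computed by a finite automaton which reads the base-$p$ digits of $n$, starting
with the least significant one, and whose output is unaffected by leading
zeros. Any termwise function of finitely many automatic sequences is automatic.
See \cite{AS} for these facts.

We say that a stable sequence $A$ has \emph{gap} $g\ge1$ if
$A(p^sn+k)=(\Phi_nA)(k)$ whenever $s\ge|k|+g$.

\begin{lemma}\label{lem:stable}
Let $A$ be stable. Then $A$ has some gap $g$, and every $\Phi_nA$ is stable
with gap $g$. The set $\{\Phi_nA:n\ge0\}$ is finite and is preserved by every
$\Phi_j$, and the map $n\mapsto\Phi_nA$ is automatic.
\end{lemma}

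\begin{proof}
Let $\cK$ be the kernel of $A$ and let $g$ be its cardinality. The operator
$(\sigma C)(n)=C(pn)$ maps $\cK$ to itself, so $(\sigma^sC)_{s\ge g}$ is
periodic for each $C\in\cK$. Since it converges pointwise, it is constant.
Taking $C(n)=A(p^{|k|}n+k)$ shows that $A$ has gap $g$, and that
$(\Phi_nA)(k)=C(p^gn)$. Hence $\Phi_nA$ is determined by the vector
$(C(p^gn))_{C\in\cK}$, which takes finitely many values and is automatic in
$n$.

For $s\ge|k|$ we have
\[
  (\Phi_nA)(p^sj+k)=\lim_{t\to\infty}A\big(p^s(p^tn+j)+k\big).
\]
Thus the kernel of $\Phi_nA$ consists of the sequences
$j\mapsto\lim_tC(p^tn+j)$ with $C\in\cK$, and is finite. For $s\ge|k|+g$, the
right-hand side equals $\lim_t(\Phi_{p^tn+j}A)(k)$, which does not depend on
$s$. So $\Phi_nA$ is stable with gap $g$, and $\Phi_j\Phi_nA$ is the pointwise
limit of the sequences $\Phi_{p^tn+j}A$. These lie in a finite set, so the
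limit is one of them.
\end{proof}

This justifies the definition of $V_A$ and $\cH_A$. Note that
$A=\Phi_0A\in V_A$ and that all members of $V_A$ have gap $g$. Applying the
lemma to each of these finitely many members shows that the map
$n\mapsto\Phi_n\in\cH_A$ is automatic.

\begin{example}
Let $A(n)\in\FF_2$ be the parity of the binary digit sum of $n$. Then
$\Phi_nA=A+A(n)$, so $A$ is stable and $\cH_A\cong\FF_2[X]/(X^2)$. By
Theorem~\ref{thm:main}, this sequence is not a sum of constant terms over
$\FF_2$. In contrast, $(-1)^{A(n)}$ is a single constant term modulo every
power of $2$, by Proposition~\ref{prop:one}.
\end{example}

Fix $g\ge1$. Cutting the base-$p$ expansion of $n$ at every maximal run of at
least $g$ zeros, we obtain
\begin{equation}\label{eq:blocks}
  n=k+p^{b_1}n_1+\dots+p^{b_t}n_t,\qquad
  b_1\ge|k|+g,\quad b_{j+1}\ge b_j+|n_j|+g,
\end{equation}
where $p\nmid n_j$ and none of $k,n_1,\dots,n_t$ contains $g$ consecutive zero
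digits. We call $k$ the \emph{head} of $n$, and $n_1,\dots,n_t$ its
\emph{blocks}. The head is $0$ if $p^g\mid n$. If $A$ has gap $g$, then
removing the blocks one at a time, starting with $n_t$, gives
\begin{equation}\label{eq:peel}
  A(n)=(\Phi_{n_1}\cdots\Phi_{n_t}A)(k).
\end{equation}

\begin{definition}
Two automatic sequences $A,B$ in $R$ form a \emph{Lucas pair} $(A,B)$ if
$B(0)=1$ and there is $g\ge1$ such that, for all $n,k\ge0$ and $s\ge|k|+g$,
\[
  A(p^sn+k)=A(k)B(n),\qquad B(p^sn+k)=B(k)B(n).
\]
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\alpha,\beta$ be automatic sequences in $R$. In the notation
\eqref{eq:blocks}, put $A(n)=\alpha(k)\beta(n_1)\cdots\beta(n_t)$. Let $B(n)$
be the product of the values of $\beta$ at the blocks of $p^gn$. Then $(A,B)$
is a Lucas pair.
\end{lemma}

\begin{proof}
For arbitrary $k$ and $s\ge|k|+g$, the number $p^sn+k$ has the same head as
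$k$, and its blocks are those of $k$ followed by those of $p^gn$. This gives
the identity for $A$. The same observation for $p^{g+s}n+p^gk$ gives the
identity for $B$.

To compute $A(n)$, run an automaton for $\alpha$ until $g$ consecutive zeros
have been read, and store its output. At the next nonzero digit, start an
automaton for $\beta$, run it until $g$ consecutive zeros have been read,
multiply the stored value by its output, and repeat. The end of the input is
treated like a run of zeros. Only finitely many states are needed, so $A$ is
automatic. The same holds for $B$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $A$ is stable and that $\cH_A$ is a quotient of a subring $\cS$ of
$R^r$. Then there are Lucas pairs $(A_i,B_i)$ with $A=A_1+\dots+A_r$.
\end{lemma}

\begin{proof}
Let $\rho\colon\cS\to\cH_A$ be the quotient map, and let $\tau$ be a section
of $\rho$ as a map of sets. For $k\ge0$, consider the linear form
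$\lambda_k(s)=(\rho(s)A)(k)$ on $\cS$. The ring $R$ is injective as a module
over itself, so every linear form $\lambda$ on $\cS$ extends to $R^r$. For each
$\lambda$, fix $e(\lambda)\in R^r$ with $\lambda(s)=\sum_ie(\lambda)_is_i$. Put
\[
  \alpha_i(k)=e(\lambda_k)_i,\qquad \beta_i(n)=\tau(\Phi_n)_i .
\]
These sequences are automatic, because $k\mapsto\lambda_k$ and
$n\mapsto\Phi_n$ are. By \eqref{eq:peel},
\[
  A(n)=\lambda_k\big(\tau(\Phi_{n_1})\cdots\tau(\Phi_{n_t})\big)
      =\sum_{i=1}^r\alpha_i(k)\beta_i(n_1)\cdots\beta_i(n_t).
\]
Now apply Lemma~\ref{lem:glue} to each summand.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

Let $\Lambda$ be the operator sending
$\sum c_{\boldsymbol e}\bx^{\boldsymbol e}$ to
$\sum c_{p\boldsymbol e}\bx^{\boldsymbol e}$. It preserves constant terms, it
satisfies $\Lambda[F(\bx)G(\bx^p)]=\Lambda[F(\bx)]\,G(\bx)$, and
$\Lambda^sF=\ct F$ if $\deg F<p^s$. Raising the congruence
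$F(\bx)^p\equiv F(\bx^p)\pmod p$ to the $q$-th power and iterating, we obtain
the well-known identity
\begin{equation}\label{eq:frob}
  F(\bx)^{qp^t}=F(\bx^{p^t})^q\qquad(F\in R[\bx^{\pm1}],\ t\ge0).
\end{equation}
The next lemma is essentially contained in \cite{RZ,Straub,BSY,Kohen}. We
include its short proof.

\begin{lemma}\label{lem:nec}
Let $A(n)=\ct[P^nQ]$ over $R$, and put $B(n)=\ct[P^{qn}]$. Then $A$ is stable,
$\Phi_nA=B(n)A$, and $(A,B)$ is a Lucas pair.
\end{lemma}

\begin{proof}
By \eqref{eq:frob},
\[
  A(p^tqn+k)=\ct\big[P^{qn}\,\Lambda^t[P^kQ]\big].
\]
If $k<p^tq$, then $\Lambda^t[P^kQ]$ has degree at most $q\deg P+\deg Q$. Hence
the kernel of $A$ is finite. For fixed $k$ and large $t$, we have
$\Lambda^t[P^kQ]=A(k)$, so that $\Phi_nA=B(n)A$. The same argument applies to
$B$ and gives $\Phi_nB=\ct[P^{q^2n}]B=B(n)B$. Lemma~\ref{lem:stable} supplies a
common gap.
\end{proof}

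\begin{corollary}\label{cor:nec}
If $A$ is a sum of $r$ constant terms over $R$, then $A$ is stable and $\cH_A$
is a quotient of a subring of $R^r$.
\end{corollary}

\begin{proof}
Write $A=A_1+\dots+A_r$ with $\Phi_nA_i=B_i(n)A_i$. Then $A$ is stable and
$V_A\subseteq\sum_iRA_i$. Every polynomial relation among the vectors
$(B_1(n),\dots,B_r(n))\in R^r$ also holds among the operators $\Phi_n$ on
$\sum_iRA_i$. So the subring generated by these vectors maps onto $\cH_A$.
\end{proof}

\section{Laurent polynomials that detect sparse exponents}\label{sec:sparse}

Fix an integer $\ell\ge2m+3$ and put $J=a\ell$, so that $p^J=m^\ell$. Call
$k\ge0$ \emph{sparse} if $k=p^{b_1}+\dots+p^{b_t}$ with $b_{j+1}-b_j\ge J$ for
all $j$. The empty sum $k=0$ is allowed. Let $c=1+m+\dots+m^{\ell-1}$ and
\[
  T=\frac{(1+u)^c}{u}\cdot\frac{(1+v)^{c(m-1)}}{v^{m-1}},\qquad
  E(k)=\ct[T^k]=\binom{ck}{k}\binom{c(m-1)k}{(m-1)k}.
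\]
Modulo $m$, the sequence $E$ comes close to detecting sparse numbers.

\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}
\item If $m\nmid E(k)$, then $k=\sum_jp^{b_j}k_j$ with $p\nmid k_j$,
$0<k_j<m^m$ and $b_{j+1}-b_j>J-a$.
\item Let $k=\sum_jp^{b_j}$ with $b_{j+1}-b_j>J-a$. If $k$ is sparse, then
$p\nmid E(k)$. Otherwise $m\mid E(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\{x\}$ for the fractional part of $x$, and let
\[
  \delta(x)=\{x\}+\{(c-1)x\}-\{cx\}\in\{0,1\}.
\]
By Legendre's formula, the $p$-adic valuation of $E(k)$ is
\[
  \sum_{i\ge1}\Big(\delta(k/p^i)+\delta\big((m-1)k/p^i\big)\Big).
\]
This is less than $a$, so the summands vanish for all $i$ in some residue class
$-\rho$ modulo $a$, where $0\le\rho<a$. Put $h=p^\rho k$. Then both $N=h$ and
$N=(m-1)h$ satisfy $\delta(N/m^t)=0$ for all $t\in\ZZ$.

We claim that, for these two values of $N$ and all $t$,
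\begin{equation}\label{eq:window}
  \Sigma_t:=\sum_{i=0}^{\ell-1}\{N/m^{t-i}\}<1 .
\end{equation}
This is clear for $t\le0$. Suppose that $\Sigma_{t-1}<1$, and let $x=N/m^t$.
The number $\Sigma_t-\{x\}$ is congruent to $(c-1)x$ modulo $1$ and lies
between $0$ and $\Sigma_{t-1}$. It therefore equals $\{(c-1)x\}$, and
$\delta(x)=0$ gives $\Sigma_t=\{cx\}<1$. This proves \eqref{eq:window}.

Let $\eta_t=\{h/m^t\}$. The coefficient of $m^{t-1}$ in the base-$m$ expansion
of $h$ is nonzero if and only if $\eta_t\ge1/m$. Since $\ell\ge m$,
inequality \eqref{eq:window} for $N=h$ shows that every run of nonzero base-$m$
digits of $h$ has length less than $m$.

Next, call $t$ an ascent if $\eta_t>\eta_{t-1}$. The fractional part
$\{(m-1)h/m^t\}$ equals $\eta_{t-1}-\eta_t+1$ if $t$ is an ascent, and
$\eta_{t-1}-\eta_t$ otherwise. So \eqref{eq:window} for $N=(m-1)h$ reads
\[
  \eta_{t-\ell}-\eta_t+\#\{\text{ascents in }(t-\ell,t]\}<1 .
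\]
Hence any $\ell$ consecutive integers contain at most one ascent. If a maximal
run of nonzero digits has its lowest digit at $m^{t-1}$, then
$\eta_{t-1}<1/m\le\eta_t$, so $t$ is an ascent. Altogether,
\[
  h=\sum_jm^{t_j}h_j,\qquad m\nmid h_j,\quad 0<h_j<m^m,\quad
  t_{j+1}-t_j\ge\ell .
\]
Write $h_j=p^{e_j}k_j$ with $p\nmid k_j$ and $0\le e_j<a$. Then
$b_j=at_j+e_j-\rho$ has the required properties.

(b) We use Kummer's theorem: the valuation of $\binom{x+y}{x}$ is the number of
carries in the base-$p$ addition of $x$ and $y$. The additions $1+(c-1)$ and
$(m-1)+(p^J-m)$ have no carries, and their results are less than $p^J$. They
remain free of carries after multiplication by a sparse number $k$, so
$p\nmid E(k)$ in this case.

Suppose instead that $b_{i+1}<b_i+J$ for some $i$. The number $(m-1)k$ has the
digit $p-1$ at all positions in the pairwise disjoint intervals $[b_j,b_j+a)$.
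Likewise, $(p^J-m)k$ has the digit $p-1$ at all positions in the pairwise
disjoint intervals $[b_j+a,b_j+J)$. Both numbers thus have the digit $p-1$ at
position $b_{i+1}$. Their addition produces a carry there, and then at every
position in $[b_{i+1},b_{i+1}+a)$. Hence $m\mid E(k)$.
\end{proof}

A third variable will exclude the possibility $k_j>1$ in part (a), and will
also attach an arbitrary weight to each $p^{b_j}$. We use Lagrange inversion in
the following form. Let $f(t)=1+\cdots$ be a power series over a commutative
ring, and let $\theta(w)$ be the compositional inverse of $tf(t)$. Then
\begin{equation}\label{eq:lagrange}
  \sum_{k\ge1}\ct_w\big[\theta(w)^{-k}\big]\,t^k=\frac{tf'(t)}{f(t)} .
\end{equation}
Indeed, the substitution $w=tf(t)$ turns the residue of $\theta(w)^{-k}\,dw/w$
into the residue of $t^{-k}(1/t+f'/f)\,dt$.

\begin{lemma}\label{lem:K}
Let $W\in R[\bx^{\pm1}]$ and $N\ge1$. There is $K\in R[\bx^{\pm1},w^{\pm1}]$,
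of degree at most $N$ in $w$, such that for $1\le k\le N$
\[
  \ct_w[K^k]=\begin{cases}
    W(\bx^k),&\text{if $k\in\{1,p,p^2,\dots\}$},\\
    0,&\text{otherwise}.
  \end{cases}
\]
\end{lemma}

\begin{proof}
The Artin--Hasse series $\operatorname{AH}(t)=\exp\sum_{i\ge0}t^{p^i}/p^i$ has
coefficients in $\ZZ_{(p)}$; see \cite[Chapter~IV]{Koblitz}. Lift $W$ to
$\sum h_{\boldsymbol e}\bx^{\boldsymbol e}$ with $h_{\boldsymbol e}\in\ZZ$, and
let $f$ be the reduction modulo $m$ of
$\prod_{\boldsymbol e}\operatorname{AH}(t\bx^{\boldsymbol e})^{h_{\boldsymbol e}}$.
Then $tf'/f=\sum_{i\ge0}W(\bx^{p^i})t^{p^i}$. By \eqref{eq:lagrange}, the
powers of $1/\theta(w)=w^{-1}+\cdots$ have the desired constant terms. For
$k\le N$, these are unaffected if we delete from $1/\theta(w)$ all terms $w^j$
with $j>N$.
\end{proof}

\begin{proposition}\label{prop:sparse}
For every $W\in R[\bx^{\pm1}]$, there is a Laurent polynomial $S$ over $R$ in
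$\bx,u,v,w$ such that, for all $k\ge0$,
\[
  \ct_{u,v,w}[S^k]=\begin{cases}
    E(k)\prod_jW(\bx^{p^{b_j}}),&\text{if $k=\sum_jp^{b_j}$ is sparse},\\
    0,&\text{if $k$ is not sparse}.
  \end{cases}
\]
\end{proposition}

\begin{proof}
Take $K$ from Lemma~\ref{lem:K} with $N=m^{m+1}$, and put $S=TK$. Then
$\ct_{u,v,w}[S^k]=E(k)\ct_w[K^k]$. We may assume that $E(k)\ne0$ in $R$, and
write $k=\sum_jp^{b_j}k_j$ as in Lemma~\ref{lem:E}(a).

Let $j\ge2$ and $k'=\sum_{i<j}p^{b_i}k_i$. Then $k'<m^mp^{b_{j-1}}$, so the
degree of $K^{k'}$ in $w$ is less than
\[
  m^{2m+1}p^{b_{j-1}}\le p^{J-2a+b_{j-1}}<p^{b_j}/q .
\]
By \eqref{eq:frob}, all exponents of $w$ in $K^{p^{b_j}k_j}$ are multiples of
$p^{b_j}/q$. The constant term in $w$ of the product of these two Laurent
polynomials is therefore the product of their constant terms. By induction,
\[
  \ct_w[K^k]=\prod_j\ct_w\big[K^{p^{b_j}k_j}\big].
\]
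The $j$-th factor is $W(\bx^{p^{b_j}})$ if $k_j=1$, and is $0$ otherwise. For
$p^{b_j}\le q$ this is Lemma~\ref{lem:K}, because $qk_j\le N$. The remaining
cases reduce to $p^{b_j}=q$ by \eqref{eq:frob}. Finally, if all $k_j$ equal
$1$, then $k$ is sparse by Lemma~\ref{lem:E}(b).
\end{proof}

\section{Automatic sequences that are constant terms}\label{sec:main}

In this section we show that every Lucas pair comes from Laurent polynomials in
five variables, and we deduce Theorem~\ref{thm:main}. We keep the notation
$J=a\ell$. The integer $\ell\ge2m+3$ will be chosen at the end.

Let $\cD=\{d:0<d<p^J,\ p\nmid d\}$. Every $n\ge0$ can be written uniquely as
\begin{equation}\label{eq:seg}
  n=p^{b_1}d_1+\dots+p^{b_t}d_t,\qquad d_j\in\cD,\quad b_1\ge0,\quad
  b_{j+1}-b_j\ge J .
\end{equation}
Indeed, for $n>0$, the exponent $b_1$ must be the valuation of $n$, the segment
$d_1$ must be the residue of $n/p^{b_1}$ modulo $p^J$, and so on. In the
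notation \eqref{eq:seg}, put
\[
  n^*=p^{b_1}+\dots+p^{b_t},\qquad \kappa(n)=\binom{qn}{qn^*}E(qn^*).
\]
By Lucas' theorem, the binomial coefficient is congruent to $d_1\cdots d_t$
modulo $p$. Together with Lemma~\ref{lem:E}(b), this shows that $\kappa(n)$ is
a unit of $R$.

\begin{lemma}\label{lem:P}
Let $W_d\in R[y^{\pm1}]$ for $d\in\cD$. There is a Laurent polynomial $P$ over
$R$ in $u,v,w,x,y$ such that, for all $F\in R[y^{\pm1}]$ and all $n$ as in
\eqref{eq:seg},
\[
  \ct[P^nF(y^q)]=\kappa(n)\,\ct\Big[F(y)\prod_jW_{d_j}(y^{p^{b_j}})\Big].
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:sparse} to $W(x,y)=\sum_{d\in\cD}x^dW_d(y)$, and
put $P=x^{-q}(1+S)^q$. Then
\[
  \ct_{u,v,w}[P^n]=x^{-qn}\sum_{k=\sum p^{i_j}\text{ sparse}}
  \binom{qn}{k}E(k)\prod_j\sum_{d\in\cD}x^{p^{i_j}d}\,W_d(y^{p^{i_j}}).
\]
When the products are expanded, the terms free of $x$ correspond to the
representations of $qn$ in the form \eqref{eq:seg}. There is exactly one, and
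it has $p^{i_j}=qp^{b_j}$. Thus
$\ct_{u,v,w,x}[P^n]=\kappa(n)\prod_jW_{d_j}(y^{qp^{b_j}})$. Multiply by
$F(y^q)$ and take the constant term in $y$.
\end{proof}

It remains to choose the $W_d$ so that they compute a given sequence and also
cancel the factor $\kappa(n)$. Some care is needed, because $J$ must be large
compared with the automaton to be simulated, while $\kappa$ depends on $J$. The
following terminology separates the data that depend on $J$ from those that do
not.

A \emph{memory} is a finite $R$-module $V$ with an endomorphism $\sigma$, a
linear form $\varepsilon$ and an element $o$, such that $\varepsilon(o)=1$ and
\[
  \sigma^s\xi=\varepsilon(\xi)\,o\qquad
  \text{for all $\xi\in V$ and all large $s$}.
\]
It follows that $\sigma o=o$ and $\varepsilon\sigma=\varepsilon$. A
\emph{program} is a family $(M_d)_{d\in\cD}$ of endomorphisms of $V$. Given a
program, each $\xi\in V$ has the \emph{output}
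\[
  \langle\xi\rangle(n)=
  \varepsilon\big(M_{d_t}\sigma^{e_t}\cdots M_{d_1}\sigma^{e_1}\xi\big),
\]
where $n$ is as in \eqref{eq:seg}, $e_1=b_1$, and $e_j=b_j-b_{j-1}-J$ for
$j\ge2$. Tensor products of memories and programs are formed componentwise, and
$\langle\xi\otimes\xi'\rangle=\langle\xi\rangle\langle\xi'\rangle$.

Suppose, for instance, that $V$ consists of Laurent polynomials, with
$\sigma=\Lambda$, $\varepsilon=\ct$, $o=1$ and $M_dF=\Lambda^J[W_dF]$. Then the
properties of $\Lambda$ recalled in Section~\ref{sec:nec} give
\begin{equation}\label{eq:output}
  \langle F\rangle(n)=\ct\Big[F(\bx)\prod_jW_{d_j}(\bx^{p^{b_j}})\Big].
\end{equation}
For large $J$, every output has this form with a single variable.

\begin{lemma}\label{lem:compress}
For every memory $V$ there is $J_0$ with the following property. For any
$J\ge J_0$ and any program, there are $W_d\in R[y^{\pm1}]$ for $d\in\cD$, and
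$F_\xi\in R[y]$ for $\xi\in V$, such that $F_o=1$ and
\[
  \langle\xi\rangle(n)=\ct\Big[F_\xi(y)\prod_jW_{d_j}(y^{p^{b_j}})\Big].
\]
\end{lemma}

\begin{proof}
We have $V=Ro\oplus\ker\varepsilon$, and $\sigma^g$ vanishes on
$\ker\varepsilon$ for some $g\ge1$. Choose generators $\xi_1,\dots,\xi_h$ of
$\ker\varepsilon$, and distinct positive integers $s_1,\dots,s_h$ prime to $p$.
Let
\[
  \cE=\{0\}\cup\{s_ip^t:1\le i\le h,\ 0\le t<g\},
\]
and let $\widetilde V$ be the free module spanned by the $y^e$ with $e\in\cE$.
It is preserved by $\Lambda$. Define a linear surjection
$\pi\colon\widetilde V\to V$ by
\[
  \pi(1)=o,\qquad \pi(y^{s_ip^t})=\sigma^{g-1-t}\xi_i .
\]
On each basis element one checks that $\pi\Lambda=\sigma\pi$ and
$\varepsilon\pi=\ct$. Choose $J_0$ with $p^{J_0}>\max\cE$.

Given $J\ge J_0$ and a program, choose $G_{d,e}\in\widetilde V$ with
$\pi(G_{d,e})=M_d\pi(y^e)$, and put
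\[
  W_d(y)=\sum_{e\in\cE}y^{-e}\,G_{d,e}(y^{p^J}).
\]
The elements of $\cE$ are distinct modulo $p^J$, so
$\Lambda^J[W_d\,y^e]=G_{d,e}$ for $e\in\cE$. Thus the map
$F\mapsto\Lambda^J[W_dF]$ preserves $\widetilde V$ and lifts $M_d$. By
\eqref{eq:output}, any $F_\xi\in\pi^{-1}(\xi)$ has the required property.
\end{proof}

\begin{theorem}\label{thm:realize}
Let $(A,B)$ be a Lucas pair. There are a Laurent polynomial $P$ over $R$ in
$u,v,w,x,y$ and a polynomial $Q\in R[y]$ such that, for all $n\ge0$,
\[
  A(n)=\ct[P^nQ],\qquad B(n)=\ct[P^n].
\]
\end{theorem}

\begin{proof}
Let $V_1$ be the module spanned by the kernels of $A$ and $B$, with
$(\sigma C)(n)=C(pn)$, $\varepsilon(C)=C(0)$ and $o=B$. This is a memory by the
definition of a Lucas pair. Let $V_2$ be the memory of all Laurent polynomials
of degree at most $q$ in three variables $u,v,z$, with $\sigma=\Lambda$,
$\varepsilon=\ct$ and $o=1$. With $\varphi$ denoting Euler's function, put
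\[
  V=V_1\otimes V_2^{\otimes(\varphi(m)-1)} .
\]
This memory does not depend on $J$. We can therefore now choose $\ell\ge2m+3$
so that $J=a\ell$ is at least the bound $J_0$ of Lemma~\ref{lem:compress}.

On $V_1$ we use the program $(M_dC)(n)=C(p^Jn+d)$, for which
$\langle C\rangle=C$. On $V_2$ we use the program
\[
  M_dF=\Lambda^J\big[T_d^{\,q}F\big],\qquad T_d=T\cdot\frac{(1+z)^d}{z}.
\]
It preserves $V_2$, because $\deg T_d\le p^J-1$. By \eqref{eq:output} and
\eqref{eq:frob},
\[
  \langle1\rangle(n)=\ct\Big[\prod_jT_{d_j}^{\,qp^{b_j}}\Big]
  =\ct\big[T^{qn^*}(1+z)^{qn}z^{-qn^*}\big]=\kappa(n).
\]
Since $\kappa(n)^{\varphi(m)}=1$, the elements
$\xi=A\otimes1\otimes\dots\otimes1$ and $o=B\otimes1\otimes\dots\otimes1$ of
$V$ have the outputs $A/\kappa$ and $B/\kappa$. Take the $W_d$ and $F_\xi$ from
Lemma~\ref{lem:compress}, take $P$ from Lemma~\ref{lem:P}, and put
$Q=F_\xi(y^q)$.
\end{proof}

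\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:one}]
The conditions of the theorem are necessary by Corollary~\ref{cor:nec}. If they
hold, then Lemma~\ref{lem:split} and Theorem~\ref{thm:realize} express $A$ as a
sum of $r$ constant terms in five variables.

The conditions of the proposition are necessary by Lemma~\ref{lem:nec}. If they
hold, then $A$ is stable and each $\Phi_n$ acts on $V_A=RA$ as a scalar. So
$\cH_A$ is a quotient of $R$, and the theorem applies with $r=1$.
\end{proof}

\begin{remark}\label{rem:decide}
From an automaton for $A$, one can decide whether $A$ is a sum of constant
terms, and compute the least number of terms. In the notation of the proof of
Lemma~\ref{lem:stable}, stability means that $\sigma^{g+1}=\sigma^g$ on $\cK$,
and that proof computes $V_A$ and $\cH_A$. If $\cH_A$ is a quotient of a
subring of $R^r$, then this subring can be chosen with $\#\cH_A$ generators.
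After deleting repeated coordinates we have $r\le m^{\#\cH_A}$, so only a
finite search remains. Automata for diagonals of rational functions are
provided by \cite{RY}.
\end{remark}

\section{The case \texorpdfstring{$Q=1$}{Q=1}}\label{sec:Q1}

A sequence in $R$ satisfies the \emph{Gauss congruences} if
$A(pn)-A(n)\in pnR$ for all $n\ge0$. In \cite[Section~5]{BSY}, such congruences
for all large primes are shown to single out the case of constant $Q$ among the
constant terms over $\QQ$. Here is the counterpart for one modulus, where it is
in general necessary to change $P$.

\begin{theorem}\label{thm:Q1}
For a sequence $A(n)$ in $R$, the following are equivalent:
\begin{enumerate}
\item $A(n)=\ct[P^n]$ for some Laurent polynomial $P$ over $R$.
\item $A(n)=\ct[P^n]$ for some Laurent polynomial $P$ over $R$ in six
variables.
\item $A(0)=1$, and $A$ satisfies the Gauss congruences as well as the
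conditions of Proposition~\ref{prop:one}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). That (a) implies (c) follows from Lemma~\ref{lem:nec}
and the congruences $P(\bx)^{p^s}\equiv P(\bx^p)^{p^{s-1}}\pmod{p^s}$.

Assume (c). By Proposition~\ref{prop:one} and Lemma~\ref{lem:nec}, there is a
Lucas pair $(A,B)$, and we may take its gap $g$ to be at least $a$. Since
$B(k)=A(p^gk)$, the Gauss congruences give $A(k)-B(k)=pk\,\alpha(k)$ for some
$\alpha(k)\in R$. Choosing $\alpha(k)$ as a function of $A(k)$, $B(k)$ and
$k\bmod m$ makes $\alpha$ automatic. In the notation \eqref{eq:blocks}, put
$D(n)=\alpha(k)B(n_1)\cdots B(n_t)$. Then $(D,B)$ is a Lucas pair by
Lemma~\ref{lem:glue}. Since $n\equiv k\pmod m$, formula \eqref{eq:peel} yields
\[
  A(n)=B(n)+pn\,D(n).
\]
By Theorem~\ref{thm:realize}, we have $B(n)=\ct[P_0^n]$ and $D(n)=\ct[P_0^nQ]$
in five variables.

Now let $f(t)=\sum_{j<m}p^jt^j/j!$. As $p^j/j!\in p\ZZ_{(p)}$ for $j\ge1$, we
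may view $f$ as an element of $1+ptR[t]$. It satisfies
$pf-f'=m\,(p^m/m!)\,t^{m-1}=0$. The substitution $t\mapsto tf(t)$ is the
identity modulo the nilpotent element $p$, so it is an automorphism of $R[t]$.
Its inverse $\theta$ is thus a polynomial, and
$L(z)=1/\theta(z)=f(\theta(z))/z$ is a Laurent polynomial in a sixth variable
$z$. By \eqref{eq:lagrange}, $\ct[L]=p$ and $\ct[L^j]=0$ for $j\ge2$.
Consequently $\ct_z[(1+QL)^n]=1+pnQ$, and $P=P_0(1+QL)$ satisfies (b).
\end{proof}

\section{C-finite sequences and the number of terms}\label{sec:C}

Let $A\ne0$ be a C-finite sequence of rational numbers, and let $\chi(X)$ be
its monic minimal polynomial, of degree $e$. By minimality, the determinant
$\det(A(i+j))_{0\le i,j<e}$ is nonzero. Call $p$ \emph{good} if
$A(0),\dots,A(e-1)$ and the coefficients of $\chi$ lie in $\ZZ_{(p)}$, and this
determinant is a unit of $\ZZ_{(p)}$. All but finitely many primes are good.

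\begin{proposition}\label{prop:C}
Let $p$ be good. Then $A$ is a sum of $r$ constant terms modulo $p^a$ if and
only if $\chi$ splits into linear factors over $\FF_p$ and has at most $r$
distinct roots there.
\end{proposition}

\begin{proof}
Let $X$ act as the shift operator. Since $p$ is good, the map $F\mapsto F(X)A$
identifies the finite ring $\cO=R[X]/(\chi)$ with the module spanned by the
shifts of $A$ modulo $m$. In particular, $A$ is eventually periodic modulo $m$,
hence automatic. The sequence $k\mapsto A(p^sn+k)$ corresponds to $X^{p^sn}$.
If $A$ is stable, then $X^{p^{s+1}}=X^{p^s}$ in $\cO$ for large $s$, so all
roots of $\chi$ modulo $p$ lie in $\FF_p$.

Conversely, suppose that $\chi$ splits over $\FF_p$, with $d$ distinct roots.
Lift them to $\lambda_1,\dots,\lambda_d\in R$ with $\lambda_i^p=\lambda_i$.
Then $\cO$ is a product of $d$ local rings, each free over $R$, and
$X-\lambda_i$ is nilpotent in the $i$-th factor. By the binomial theorem,
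$X^{p^s}=(\lambda_1,\dots,\lambda_d)$ for large $s$. So $A$ is stable, and
$\Phi_n$ is multiplication by $(\lambda_1^n,\dots,\lambda_d^n)$. The
differences $\lambda_i-\lambda_j$ with $i\ne j$ are units, so $\cH_A\cong R^d$.
By counting elements, this is a quotient of a subring of $R^r$ if and only if
$d\le r$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:fib}
For the Fibonacci numbers, $\chi=X^2-X-1$ and every prime is good. They are
therefore a constant term modulo an integer $M\ge2$ if and only if $M$ is a
power of $5$. They are a sum of constant terms modulo $M$ if and only if every
prime factor of $M$ is congruent to $0$ or $\pm1$ modulo $5$, and then two
terms suffice.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We may assume $A\ne0$. For all large $p$, the polynomial $\chi$ has as many
distinct roots in $\overline{\FF}_p$ as in $\overline{\QQ}$. By
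Proposition~\ref{prop:C}, infinitely many primes suffice to show that there are
at most $r$ of them. If $r=1$, the only root is necessarily rational. In
general, let $L$ be the splitting field of $\chi$. By Chebotarev's theorem, the
primes modulo which $\chi$ splits have density $1/[L:\QQ]$. This exceeds $1/2$
only if $L=\QQ$. Example~\ref{ex:fib} shows that density $1/2$ is not enough
when $r\ge2$.
\end{proof}

The lower bound on the number of terms in Theorem~\ref{thm:BSY} extends to all
sums of constant terms over $\QQ$. Given such a sum $A\ne0$, collect the terms
$\ct[P^nQ]$ which share the same sequence $\ct[P^n]$, and discard the groups
that add up to zero. This gives $A=A_1+\dots+A_d$, with nonzero $A_i$ belonging
to pairwise distinct sequences $B_i(n)=\ct[P_i^n]$.

\begin{corollary}
For all large primes $p$ and all $a\ge1$, the least number of constant terms
with sum $A$ modulo $p^a$ is $d$. In particular, $d$ depends only on $A$, and
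at least $d$ terms are needed over $\QQ$.
\end{corollary}

\begin{proof}
Modulo $p^a$, Lemma~\ref{lem:nec} gives $\Phi_nA_i=B_i(qn)A_i$. So $A_i$ is a
single constant term by Proposition~\ref{prop:one}. Modulo a large prime $p$,
the $A_i$ remain nonzero and the $B_i$ remain distinct. Hence
$\cH_A\cong\FF_p^{\,d}$, and $d$ terms are needed already modulo $p$.
\end{proof}

\section{Hypergeometric constant terms modulo integers}\label{sec:hyp}

Fix positive integers $c_1,\dots,c_h$ and signs $\epsilon_i=\pm1$ satisfying
the balancing condition $\sum_i\epsilon_ic_i=0$. For rational parameters
$\alpha_i\notin\ZZ_{\le0}$, put
\[
  H_{\ba}(n)=\prod_{i=1}^h(\alpha_i)_{c_in}^{\;\epsilon_i},\qquad
  (\alpha)_N=\alpha(\alpha+1)\cdots(\alpha+N-1).
\]
If all $\alpha_i$ equal $1$, this is a \emph{balanced factorial ratio}
$\prod_i(c_in)!^{\epsilon_i}$.

\begin{theorem}\label{thm:hyp}\leavevmode
\begin{enumerate}
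\item Modulo every positive integer, a balanced factorial ratio with integer
values has the form $\ct[P^n]$, with $P$ in six variables.
\item Let all $c_i=1$, and suppose that all $\alpha_i$ and all values
$H_{\ba}(n)$ lie in $\ZZ_{(p)}$. For $\xi\in\ZZ_{(p)}$, let $\nu(\xi)$ be the
sum of the $\epsilon_i$ over all $i$ with $\alpha_i-\xi\in\ZZ$. If
$\nu(p\xi)=\nu(\xi)$ for all $\xi$, then $H_{\ba}$ is a constant term modulo
every power of $p$. Otherwise, there is a power of $p$ modulo which it is not
even a sum of constant terms.
\end{enumerate}
\end{theorem}

The proof uses Dwork's map $\alpha\mapsto\alpha'$ on $\ZZ_{(p)}$, defined by
$p\alpha'-\alpha\in\{0,\dots,p-1\}$; see \cite{Dwork}. We write $\alpha^{(t)}$
for its $t$-th iterate. For the algebraicity of hypergeometric series modulo
$p$ we refer to \cite{VM}. The automaticity modulo $p^a$ that we need is
checked directly.

\begin{proof}
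Let $A=H_{\ba}$, with parameters and values in $\ZZ_{(p)}$. We have
$(\alpha)_{pN}=p^N(\alpha')_N\,\gamma$, where $\gamma$ is the product of those
factors that are units of $\ZZ_{(p)}$. If $q\mid N$, then
$\gamma\equiv\omega^{N/q}\pmod m$, where $\omega$ is the product of all units
of $R$. By the balancing condition, the powers of $p$ and of $\omega$ cancel,
so $H_{\ba}(pqn)/H_{\ba'}(qn)\in1+m\ZZ_{(p)}$. Iterating this, and using
$A(N+k)=A(k)H_{\ba+k\boldsymbol c}(N)$, we find
\begin{equation}\label{eq:hyp}
  A(p^tqn+k)\in A(k)\,H_{\bb}(qn)\,\big(1+m\ZZ_{(p)}\big),\qquad
  \beta_i=(\alpha_i+kc_i)^{(t)} .
\end{equation}
Here $\beta_i=(\alpha_i+kc_i+j_i)/p^t$ with $0\le j_i<p^t$, and $\beta_i$ has
the same denominator as $\alpha_i$.

For $k<p^tq$ the $\beta_i$ are bounded, so only finitely many $\bb$ occur. For
each of them, the $z\in\ZZ_{(p)}$ such that $zH_{\bb}(qn)\in\ZZ_{(p)}$ for all
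$n$ form a principal ideal. These sequences therefore have at most $m$
different reductions modulo $m$. By \eqref{eq:hyp}, $A$ is automatic modulo
$m$.

For fixed $k$ and large $t$, the number $\beta_i$ is the unique element of
$\ZZ_{(p)}\cap(0,1]$ with $p^t\beta_i-\alpha_i\in\ZZ$. This element does not
depend on $k$. Write $G_t$ for the sequence $H_{\bb}$ with these parameters. It
is defined for all $t\ge0$ and is periodic in $t$. If $G_t$ does not depend on
$t$, then \eqref{eq:hyp} gives the condition of Proposition~\ref{prop:one} with
$B(n)=G_0(qn)$, which is $p$-integral by the case $k=0$. So $A$ is then a
constant term modulo $m$.

In the situation of (a), we have $1'=1$ and $G_t=A$ for every prime $p$.
Moreover, \eqref{eq:hyp} with $t=1$ and $k=0$, used for all $a$, gives the
Gauss congruences. So (a) follows from Theorem~\ref{thm:Q1} and the Chinese
remainder theorem.

In the situation of (b), we have $G_t(n)=\prod_\xi(\xi)_n^{\,\nu(p^t\xi)}$,
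where $\xi$ runs over $\ZZ_{(p)}\cap(0,1]$. This proves the first claim. For
the second, suppose that $A$ is a sum of constant terms modulo every power of
$p$. By stability, $A(p^tn)$ converges $p$-adically as $t\to\infty$. By
\eqref{eq:hyp} with $a=1$, its valuation for large $t$ is that of $G_t(n)$,
which is periodic in $t$. Hence the limit is nonzero, and the valuation of
$G_t(n)$ does not depend on $t$. So $G_0(n)/G_1(n)$ is a unit for all $n$.
Taking quotients of consecutive terms shows that
\[
  \prod_\xi(\xi+n)^{\nu(\xi)-\nu(p\xi)}
\]
is a unit for all $n\ge0$. Letting $n$ tend to $-\xi$ in the $p$-adic topology,
we conclude that $\nu(\xi)=\nu(p\xi)$.
\end{proof}

\begin{example}
The integer sequence $\binom{8n}{4n}\binom{4n}{n}\binom{2n}{n}^{-1}$ is proposed
in \cite{BSY} as a test case for the sufficiency of the congruences found
there. By part (a), it is a constant term modulo every positive integer.

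It is also shown in \cite{BSY} that, for $M\ge2$, the sequence
$(1/M)_n(1-1/M)_n/n!^2$ is a constant term over $\QQ$ exactly for
$M\in\{2,3,4,6\}$. Part (b) identifies the obstructing primes: for $p\nmid M$,
this sequence is a constant term modulo all powers of $p$ if and only if
$p\equiv\pm1\pmod M$. It also follows that, for $M\notin\{2,3,4,6\}$, the
sequence is not a $\QQ$-linear combination of constant terms.
\end{example}

\begin{thebibliography}{BSY23}

\bibitem[AS03]{AS}
J.-P. Allouche and J. Shallit.
\emph{Automatic Sequences: Theory, Applications, Generalizations}.
Cambridge University Press, 2003.

\bibitem[BSY23]{BSY}
A. Bostan, A. Straub and S. Yurkevich.
On the representability of sequences as constant terms.
\emph{J. Number Theory} 253, 2023. arXiv:2212.10116.

\bibitem[Chr79]{Christol}
G. Christol.
Ensembles presque p\'eriodiques $k$-reconnaissables.
\emph{Theoret. Comput. Sci.} 9:141--145, 1979.

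\bibitem[DL87]{DL}
J. Denef and L. Lipshitz.
Algebraic power series and diagonals.
\emph{J. Number Theory} 26:46--67, 1987.

\bibitem[Dwo69]{Dwork}
B. Dwork.
$p$-adic cycles.
\emph{Publ. Math. IH\'ES} 37:27--115, 1969.

\bibitem[Fur67]{Furstenberg}
H. Furstenberg.
Algebraic functions over finite fields.
\emph{J. Algebra} 7:271--277, 1967.

\bibitem[Kob84]{Koblitz}
N. Koblitz.
\emph{$p$-adic Numbers, $p$-adic Analysis, and Zeta-Functions}.
Second edition, Springer, 1984.

\bibitem[Koh26]{Kohen}
N. Kohen.
A linear representation for constant term sequences mod $p^a$ with
applications to uniform recurrence.
\emph{J. Integer Seq.} 29, Article 26.4.2, 2026.

\bibitem[RY15]{RY}
E. Rowland and R. Yassawi.
Automatic congruences for diagonals of rational functions.
\emph{J. Th\'eor. Nombres Bordeaux} 27:245--288, 2015.

\bibitem[RZ14]{RZ}
E. Rowland and D. Zeilberger.
A case study in meta-automation: automatic generation of congruence automata
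for combinatorial sequences.
\emph{J. Difference Equ. Appl.} 20:973--988, 2014.

\bibitem[Str22]{Straub}
A. Straub.
On congruence schemes for constant terms and their applications.
\emph{Res. Number Theory} 8, 2022. arXiv:2205.09902.

\bibitem[VM22]{VM}
D. Vargas-Montoya.
Algebraicity modulo $p$ of generalized hypergeometric series ${}_nF_{n-1}$.
arXiv:2204.13504, 2022.

\bibitem[Zag18]{Zagier}
D. Zagier.
The arithmetic and topology of differential equations.
In \emph{European Congress of Mathematics}, pages 717--776.
European Mathematical Society, 2018.

\end{thebibliography}

\end{document}
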